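# Exact burst statistics of a fiber bundle with a strain gradient

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the burst statistics of the wedge-shaped fiber bundle introduced by Kun and Nagy. Their simulations indicated that the burst size exponent changes from 5/2 to 2 when the width $\Delta$ of the threshold distribution is reduced, and that the largest burst grows as $\Delta^{2/3}$. We derive the limiting burst size distribution at every disorder strength and prove that its exponent is always 5/2. A bound valid for finite bundles excludes the exponent 2 even when $\Delta$ decreases with the number of fibers $N$. For vanishing disorder the distribution has a closed form whose slope over the first decade is 2.09, which explains how the value 2 can appear. The largest burst is proved to scale as $(N\Delta)^{2/3}$. We obtain its amplitude and its complete limiting distribution, which is a single contour integral built from the Airy function and its zeros.

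## I. Introduction

A disordered solid under a slowly increasing load breaks in bursts, and the statistics of these bursts carry information about the approach to failure. Fiber bundle models are the simplest systems in which the statistics can be calculated [1]. For equal load sharing, Hemmer and Hansen derived the burst size distribution and found the generic exponent 5/2 [2,3]. It crosses over to 3/2 when the weakest fiber is close to the critical threshold [4]. These calculations use the fact that all intact fibers carry the same load.

Kun and Nagy [5] studied a bundle under three-point bending, where the strain varies linearly across the interface. For narrow threshold distributions their simulations gave the exponent 2.0 and a mean largest burst proportional to $\Delta^{2/3}$. They proposed that a strain gradient can produce a new universality class, and the exponent 2.0 is also reported in the review [1]. Heterogeneous loading has since been treated analytically in a different model [6], but we know of no derivation of either law.

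The fluctuations of a homogeneous bundle near failure are described by Brownian motion with a parabolic drift, in a window containing of order $N^{2/3}$ fibers [7,8]. The height and position of the maximum of this process are known exactly [8–10]. Bursts, however, are excursions below the running maximum, and we have not found the law of the longest such excursion in the literature. Excursions above the running minimum, which describe critical random graphs [11,12], are a different object.

In this paper we solve the burst problem of Ref. [5], keeping its full nonlinear geometry. We obtain the size distribution, Eq. (19), and show that the gradient does not change its exponent, Eqs. (20) and (22). We then prove the 2/3 law and calculate the distribution of the largest burst, Eq. (29).

## II. The model

Two rigid blocks of sides $a$ and $b$ are joined by $N$ fibers of length $l_0$ and Young modulus $E$. Fiber $i$ sits at $y_i=(i-1)/(N-1)$, measured from the top. We write the deflection as $\delta=b\sin\theta$ with $0\le\theta\le\pi/2$. The strain at position $y$ is then $2e/l_0$, where

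$$e(\theta,y)=b(1-\cos\theta)+ay\sin\theta. \tag{1}$$

The values at the top and bottom are denoted by $u=e(\theta,0)$ and $v=e(\theta,1)$, and a dot stands for $\partial/\partial\theta$. The constitutive equation of Ref. [5] becomes $\sigma=2EF/[Nl_0(2b+l_0)]$, with

$$F=\sum_{i=1}^N I_i\,g(\theta,y_i),\qquad g=e\dot e. \tag{2}$$

Here $I_i=1$ if fiber $i$ is intact and $I_i=0$ otherwise. Differentiation gives

$$\ddot e=b-e,\qquad \dot g=\dot e^2+e(b-e),\qquad \ddot g=\dot e\,(3b-4e). \tag{3}$$

The breaking strains are independent and uniform on $[\varepsilon_0^c-\Delta,\varepsilon_0^c+\Delta]$. We put

$$\gamma=\Delta/\varepsilon_0^c,\qquad n=N\gamma,\qquad e_0=l_0\varepsilon_0^c/2,\qquad e_\pm=e_0(1\pm\gamma).$$

The survival probability $S(e)$ thus falls linearly from 1 at $e_-$ to 0 at $e_+$. The mean of $F$ is $Nf+O(1)$, where

$$f=\int_0^1 g\,S(e)\,dy. \tag{4}$$

Throughout the paper the geometry is fixed and satisfies

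$$a>0,\qquad l_0\varepsilon_0^c\le b/100. \tag{5}$$

The burst distributions of Ref. [5] were measured at $l_0\varepsilon_0^c/b=4\times10^{-4}$.

We take $n\ge1$. The letters $c$ and $C$ denote positive constants that may change from line to line but do not depend on $N$ or $\gamma$. By the *large-bundle limit* we mean any limit in which $n\to\infty$ and $\gamma$ converges to a value in $[0,1]$. This covers both fixed disorder and disorder that vanishes as $N$ grows.

## III. Analytical techniques

Under stress control, a breaking lowers $F$. The deflection then grows until $F$ regains its previous value, and all fibers that break on the way form one burst. We call a point a *record* if $F$ equals its running maximum $F^*$ there. As for equal load sharing [2,3], bursts are the gaps between records. The final, catastrophic burst is not counted.

A convenient loading variable is

$$x=\frac{v-e_-}{2e_0\gamma},\qquad \frac{d\theta}{dx}=\frac{2e_0\gamma}{\dot v}, \tag{6}$$

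where $\min(a,b)\le\dot v\le a+b$. Damage starts at $x=0$. For $x\le1$, the value of $x$ is the breaking probability of the bottom fiber. The process zone $e>e_-$ is then the interval $1-\gamma\omega<y\le1$, with

$$\omega=\min\left\{\frac1\gamma,\ \frac{2e_0x}{a\sin\theta}\right\}.$$

We have $\omega\le C$. This is clear for $\gamma\ge1/2$, and for $\gamma<1/2$ the bound $v\ge e_0/2$ gives $\sin\theta\ge c$. By the same argument, at most $Cn$ fibers can break before any fixed value of $x$. Likewise, at most $Cn$ fibers have $e_-<e<e_+$ at any one deflection. Hence in every sample

$$|F-Nf|\le Cn. \tag{7}$$

For $0<x\le1$ we define

$$R_j(x)=\int_0^\omega\left.\frac{g^j\dot e}{\dot v}\right|_{y=1-\gamma\xi}d\xi,\qquad K(x)=\frac{2e_0}{\dot v}\int_0^1\dot g\,S(e)\,dy,\qquad m=\frac{R_1}{K}. \tag{8}$$

Per unit $x$, the mean number of breakings is $nR_0$, the load they release is $nR_1$, and the elastic gain of load is $nK$. Therefore

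$$N\,\frac{df}{dx}=nK(1-m). \tag{9}$$

Inside the process zone $S=1-x+a\xi\sin\theta/(2e_0)$. The functions (8) therefore extend continuously to $\gamma=0$, and they are smooth in $(x,\gamma)$ for $0\le x\le1$ and small $\gamma\ge0$. For $x\ge c$ they are uniformly Lipschitz, and smooth except on the curve $u=e_-$.

We next control the fluctuations. Fix constants $x_1<1<x_2$. An intact fiber breaks at the rate

$$q_i=\frac{\dot e_i}{\dot v}\,\frac{\mathbf 1(e_i>e_-)}{S(e_i)}$$

per unit $x$, and $q_i\le C$ for $x\le x_1$. Let $\mathcal E$ be the event that the relations

$$F\simeq Nf,\qquad \sum_i(1-I_i)\simeq n\int_0^xR_0\,dx',\qquad \sum_iI_i\frac{dg_i}{dx}\simeq nK,\qquad \sum_iI_iq_ig_i^j\simeq nR_j \tag{10}$$

hold with errors at most $Cn^{3/5}$. The first is required for all $x\le x_2$, and the others for all $x\le x_1$ and for $j$ up to any fixed order. Then

$$\Pr(\mathcal E^c)\le Cn\exp(-cn^{1/5}). \tag{11}$$

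To see this, note that the means of the sums differ from the right-hand sides by $O(1)$, because the integrands have bounded variation in $y$. Each sum has at most $Cn$ random terms, and these are independent. Each term has bounded variation in $x$, so it is a difference of two bounded nondecreasing functions. A sum of such nondecreasing functions is controlled by its values and one-sided limits at $Cn$ points, chosen so that its mean grows by at most 1 between them. Hoeffding's inequality [13] at these points gives Eq. (11).

## IV. Spatial evolution of damage

We now show that the mean constitutive curve has a single quadratic maximum, uniformly in the disorder. More precisely, for every $\gamma\in[0,1]$ the function $m$ reaches 1 at a unique point $x_c$, and

$$m'\ge c\,m\quad\text{on }(0,1),\qquad c\le x_c\le1-c. \tag{12}$$

The prime denotes $d/dx$, taken one-sidedly where $u=e_-$.

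Let $\gamma>0$ and $0<x<1$. Up to a constant factor, $m$ is the ratio of

$$H_1=\int_{e>e_-}e\dot e^2\,dy\qquad\text{and}\qquad H_2=\int_0^1\dot gS\,dy.$$

With $Z=a\cos\theta/(b\sin\theta)$ we have

$$\dot e=b(1+Zy)\sin\theta,\qquad e\le b\left(\tfrac12+Zy\right)\frac{\sin^2\theta}{\cos\theta}.$$

Condition (5) gives $\cos\theta\ge0.99$ and $b-e\ge0.99\,b$. The domain of $H_1$ grows with $\theta$, so

$$\frac{\dot H_1}{H_1}\ge\min_y\left[\frac{\dot e}{e}+\frac{2(b-e)}{\dot e}\right]\ge\frac{0.99}{\sin\theta}\,\frac{7+2Z}{2+2Z}. \tag{13}$$

Equation (3) gives $\dot H_2\le3b\int\dot eS\,dy$ and $H_2\ge\int\dot e^2S\,dy$. Since $S$ is concave and nonnegative in $y$, the ratio $S/(1-y)$ is nondecreasing. So is $\dot e$, and Chebyshev's integral inequality yields

$$\frac{\dot H_2}{H_2}\le3b\,\frac{\int\dot e(1-y)\,dy}{\int\dot e^2(1-y)\,dy}=\frac1{\sin\theta}\,\frac{18+6Z}{6+4Z+Z^2}\le\frac{0.98}{\sin\theta}\,\frac{7+2Z}{2+2Z}. \tag{14}$$

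The last inequality is equivalent to $98Z(Z-1)^2+331Z^2-538Z+258\ge0$. It holds because $538^2<4\cdot331\cdot258$.

Thus $d\ln m/d\theta\ge0.01$, which gives $m'\ge cm$ when $\gamma$ is bounded away from zero. At $\gamma=0$ the angle is frozen at the value $\theta_0$ where $v=e_0$. Then $K$ is constant and

$$R_j=g(\theta_0,1)^j\,\frac{2e_0x}{a\sin\theta_0}. \tag{15}$$

Hence $m$ is proportional to $x$, and by smoothness $m'\ge cm$ also holds for small $\gamma$.

For $x\ge1$ and $u<e_+$, we use $e$ as the integration variable in Eq. (4):

$$f=\frac1a\int_u^{e_+}eS(e)\left[\frac b{1+\cos\theta}+\frac{e\cos\theta}{\sin^2\theta}\right]de.$$

The derivative of the bracket with respect to $\chi=\cos\theta$ is $e(1+\chi^2)/(1-\chi^2)^2-b/(1+\chi)^2$. It is nonnegative because $e\ge b(1-\chi)$. Keeping only the contribution of the lower limit, we get

$$\dot f\le-(b^2/a)\,uS(u)\sin\theta.$$

At $x=1$ the quantities $\theta$, $u$ and $e_+-u=a\sin\theta$ are all at least $c$. Consequently $\dot f\le-c$ on a $\theta$ interval of fixed length starting there, and $\dot f\le0$ afterwards. In particular $K-R_1\le-c$ at $x=1$, which extends to $\gamma=0$ by continuity. For $x\le1/2$ we have $R_1\le\omega v\dot v\le Cx$ and $K\ge c$. These bounds and the Lipschitz property prove the rest of Eq. (12).

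From now on we fix $x_1<1$ such that $x_1\ge x_c+c$ for all $\gamma$. Since $K\ge c$ on $[0,x_1]$, we have shown that

$$K|1-m|\ge c|x-x_c|\quad(x\le x_1),\qquad N[f(x_c)-f(x)]\ge cnx\quad(x\ge x_1). \tag{16}$$

By Eq. (7) there is no record beyond a constant $x_2$, so all bursts together contain at most $Cn$ fibers. On $\mathcal E$, for large $n$, there is no record beyond $x_1$. A large bundle under stress control therefore always fails before the continuous crack of Ref. [5], which appears at $x=1$, can form.

The state at failure is explicit in the small-deflection limit, $e_0\to0$ at fixed $a$ and $b$. There $e=vy$ and $g\propto vy^2$, which gives

$$m=\frac{3(v^4-e_-^4)}{4e_+v^3-3v^4-e_-^4}.$$

Let $\rho=e_-/v$ be the position of the tip of the process zone at failure. The condition $m=1$ reads $2e_+=v(3-\rho^4)$, so that

$$\gamma=\frac{3-2\rho-\rho^4}{3+2\rho-\rho^4},\qquad x_c=\frac2{3+\rho+\rho^2+\rho^3}. \tag{17}$$

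The breaking probability of the bottom fiber at failure thus lies between 1/3 and 2/3.

## V. Bursts of fiber breakings

Let $D_N(s)$ be the mean number of bursts of size $s$. At a given $x$, let $g$ be the load released by a random breaking, which has the moments $R_j/R_0$. Put $w=R_0g/K$, so that $w\le C$ and $\langle w\rangle=m$. Let $W_s$ be the sum of $s$ independent copies of $w$. At $x=x_c$ we define

$$\Sigma^2=\langle w^2\rangle=\frac{R_0R_2}{K^2},\qquad A(\gamma)=\frac{R_0\Sigma}{m'}, \tag{18}$$

with $m'$ the left derivative. By Sec. IV, $c\le A\le C$.

We call $\gamma$ *exceptional* if $u=e_-$ exactly at $x_c$, where $m'$ may then jump. This requires $\int_0^1[\dot g(2e_0-u-e)-e\dot e^2]\,dy=0$. The equation is analytic in $\theta$ and fails at $\theta=0$, so there are only finitely many exceptional values. The value $\gamma=0$ is not among them.

Our first result is that, for every $s$, in the large-bundle limit

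$$\frac{D_N(s)}n\longrightarrow\mathcal D(s)=\frac1{s!}\int_0^{x_c}R_0\,(1-m)\left\langle W_s^{s-1}\mathrm e^{-W_s}\right\rangle dx. \tag{19}$$

For nonrandom $w$ this has the form of the Hemmer–Hansen formula [2]. For every $\gamma\in[0,1]$,

$$\lim_{s\to\infty}s^{5/2}\mathcal D(s)=\frac{A(\gamma)}{\sqrt{2\pi}}. \tag{20}$$

The convergence is uniform on closed sets of nonexceptional $\gamma$, and in particular near $\gamma=0$. For vanishing disorder the shape of the distribution is independent of the geometry:

$$\frac{\mathcal D(s)}{A(0)}=\frac1{s^2}\,\frac{s^s\mathrm e^{-s}}{s!}-\frac1{s^3}\sum_{k>s}\frac{s^k\mathrm e^{-s}}{k!}. \tag{21}$$

Finally, without taking any limit, for all $N$, $\gamma$ and $s$,

$$\sum_{s'\ge s}D_N(s')\le Cn\,s^{-3/2}. \tag{22}$$

*Derivation of Eq. (19).* Fix $x\in(0,x_1)$ and condition on the history up to $x$. The intact fibers break independently, each with probability $O(1/n)$ in a window of length $O(1/n)$. Across this window $q_i$ and $g_i$ change by $O(1/n)$, except for the $O(1)$ fibers that enter the process zone. By Eqs. (10) and (11), the measure $n^{-1}\sum_iI_iq_i\delta_{g_i}$ converges in probability to the compactly supported measure with moments $R_j$.

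The Poisson limit theorem now shows that $F(x+t/n)-F(x)$ converges to $Kt$ minus a compound Poisson process with rate $R_0$ and jumps $g$. A burst of fixed size lasts a bounded time $t$, and exact ties have probability zero in the limit. The probability that a burst started at $x$ has size $s$ therefore converges as well.

In the limit process a drop $g$ takes the time $g/K$ to be recovered. During this time a Poisson number of further fibers, with mean $w$, break. The burst is thus a branching process. The total progeny of a branching process equals $s$ with probability $1/s$ times the probability that $s$ independent offspring numbers add up to $s-1$ [14]. Here this gives

$$\Phi_s(x)=\left\langle W_s^{s-1}\mathrm e^{-W_s}\right\rangle/s!\,.$$

A breaking starts a new burst only if it occurs at a record. With $r_N(x)=\Pr[F(x)=F^*(x)]$, bounded convergence gives

$$\frac{D_N(s)}n=\int_0^{x_1}r_NR_0\Phi_s\,dx+o(1).$$

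Bursts starting after $x_1$ contribute at most $C\Pr(\mathcal E^c)$ to this ratio.

It remains to find $r_N$. The running maximum grows only at records, at the rate $\sum_iI_i\,dg_i/dx$. Averaging this identity and using Eqs. (9)–(12), we obtain

$$\int_0^xr_NK\,dx'\longrightarrow\int_0^{\min(x,x_c)}K(1-m)\,dx'\qquad\text{for all }x\le x_1.$$

Since $0\le r_N\le1$, the function $r_N$ converges to $\max(1-m,0)$ when integrated against any integrable function. Equation (19) follows.

*Derivation of Eq. (20).* Put $m=1-t/\sqrt s$. For $0\le W\le Cs$, Stirling's formula gives

$$\sqrt s\,\frac{W^{s-1}\mathrm e^{-W}}{(s-1)!}\le C\exp[-c(W-s)^2/s].$$

The left-hand side tends to $(2\pi)^{-1/2}\mathrm e^{-\eta^2/2}$ when $(W-s)/\sqrt s\to\eta$. By the central limit theorem, $(W_s-s)/\sqrt s$ becomes Gaussian with mean $-t$ and variance $\Sigma^2-1$. Together with Hoeffding's inequality for $W_s$, this yields

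$$s^{3/2}\Phi_s\to\frac{\mathrm e^{-t^2/2\Sigma^2}}{\sqrt{2\pi}\,\Sigma},\qquad s^{3/2}\Phi_s\le C\mathrm e^{-ct^2}.$$

The range $m<1/2$ therefore contributes an exponentially small amount to Eq. (19). On the remaining range $m'\ge c$, and dominated convergence gives

$$s^{5/2}\mathcal D(s)\to\frac{R_0}{m'}\int_0^\infty\frac{t\,\mathrm e^{-t^2/2\Sigma^2}}{\sqrt{2\pi}\,\Sigma}\,dt=\frac A{\sqrt{2\pi}}.$$

The argument is unchanged if $\gamma$ varies with $s$ and tends to a nonexceptional value. This proves the uniformity.

*Derivation of Eq. (21).* At $\gamma=0$, Eq. (15) gives $w=m=x/x_c$ and $R_0\,dx=A(0)\,m\,dm$. Hence

$$\frac{\mathcal D(s)}{A(0)}=\frac{s^{s-1}}{s!}\int_0^1m^s(1-m)\,\mathrm e^{-sm}dm=\frac{s^{s-2}}{s!}\left[\mathrm e^{-s}-\int_0^1m^s\mathrm e^{-sm}dm\right].$$

The last integral equals $s!\,s^{-s-1}\sum_{k>s}s^k\mathrm e^{-s}/k!$, which gives Eq. (21).

*Derivation of Eq. (22).* The bound is trivial for bounded $n$, so let $n$ be large. For $0\le x\le x_1$ we introduce

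$$t=n^{1/3}(x-x_c),\qquad X_N(t)=n^{-1/3}[F(x)-F(x_c)].$$

Compensating the jumps by their rates gives $dX_N=\beta\,dt-dM$. The martingale $M$ has jumps of size at most $Cn^{-1/3}$ and variance rate $n^{-1}\sum_iI_iq_ig_i^2\le C$. On $\mathcal E$ the drift is

$$\beta=n^{1/3}K(1-m)+O(n^{-1/15}). \tag{23}$$

By Eq. (16), $\beta\ge c|t|$ for $t\le-1$ and $\beta\le-ct$ for $t\ge1$. In between, $|\beta|\le C$.

Burkholder's inequality [15] bounds the $p$th moment ($p\ge2$) of the maximum of a martingale by a constant times the sum of two terms: the moment of order $p/2$ of its predictable variation, and the $p$th moment of its largest jump. On any interval of length $L\ge cn^{-2/3}$, the oscillation of $M$ thus has $p$th moment at most $C_pL^{p/2}$.

Two estimates follow. A record in $[j,j+1]$, $j\ge1$, requires $M$ to oscillate by $cj^2-C$ on $[0,j+1]$. Summing over $j$, for every $p$ and $T\ge1$,

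$$\Pr(\mathcal E,\ \text{a record occurs after }T)\le C_pT^{-p}. \tag{24}$$

Next consider the block $[-(j+1)L,-jL]$, where $j\ge2$ and $(j-1)L\ge1$. Suppose that a burst starting in it lasts longer than $L$. Then $M$ must cancel a drift of at least $cjL^2$ within an interval of length $2L$. Hence

$$\Pr(\mathcal E,\ \text{such a burst starts in block }j)\le C_p\,(jL^{3/2})^{-p}. \tag{25}$$

A block contains at most one such start. For $L\le8$ the blocks therefore contribute at most $\sum_j\min\{1,C(jL^{3/2})^{-2}\}\le CL^{-3/2}$ to the mean number of bursts lasting longer than $L$. The other such bursts lie between $t=-17$ and the last record, and contribute at most $C/L$ by Eq. (24).

For $L>8$ we apply Eq. (25) with $L/8$ in place of $L$. The remaining bursts start after $-L/4$, so the $k$th of them ends after $3kL/4$, and Eq. (24) applies. In both cases

$$\left\langle\mathbf 1_{\mathcal E}\times\text{number of bursts lasting longer than }L\right\rangle\le C_pL^{-3/2}(1+L)^{-p}. \tag{26}$$

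Now take $L=c_0sn^{-2/3}$ and cover the whole range of $t$ with at most $Cn$ blocks. Fibers break at a rate of at most $Cn^{2/3}$ per unit $t$. For small $c_0$, the number of breakings in two adjacent blocks is thus dominated by a Poisson variable of mean $s/2$. Bursts of size at least $s$ that last at most $L$ consequently have mean number at most $Cn\mathrm e^{-cs}$. The event $\mathcal E^c$ contributes at most $Cn\Pr(\mathcal E^c)$, and only when $s\le Cn$. Adding these terms to Eq. (26) proves Eq. (22).

*The exponent 2.* Equations (19) and (22) exclude a law $D_N(s)\asymp D_N(1)s^{-2}$ on any range $1\le s\le s_N$ with $s_N\to\infty$, however $\Delta$ depends on $N$. Such a range requires $n\to\infty$, so that $D_N(1)\ge cn$. The law would then put at least $cn/s_N$ bursts above the size $s_N/2$, contradicting Eq. (22).

Equation (21) shows how the value 2 can nevertheless appear. Its approach to the asymptotic law is slow:

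$$\mathcal D(s)=\frac{A(0)}{\sqrt{2\pi}}\,s^{-5/2}\left[1-\sqrt{\frac\pi{2s}}+O(s^{-1})\right].$$

Direct evaluation of Eq. (21) gives:

| $s$ | 1 | 2 | 3 | 5 | 10 | 100 |
|---|---|---|---|---|---|---|
| $s^2\mathcal D(s)/A(0)$ | 0.104 | 0.109 | 0.106 | 0.099 | 0.083 | 0.035 |

The effective exponent is 2.09 over the first decade and 2.38 over the second.

## VI. The largest burst

Let $-\lambda_1>-\lambda_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$, with $\lambda_1=2.338\ldots$, and let $E_1$ be the exponential integral. We define $\Theta(\ell)=\sum_j\mathrm e^{-\lambda_j\ell}$ and

$$s_*=(2A^2n^2)^{1/3},\qquad\Psi_L(z)=\int_L^\infty\mathrm e^{-z\ell}\,\Theta(\ell)\frac{d\ell}\ell=\sum_{j\ge1}E_1\big(L(z+\lambda_j)\big). \tag{27}$$

Consider the large-bundle limit with a nonexceptional limiting $\gamma$, for instance $\gamma\to0$. We show that for each $L>0$ the number of bursts larger than $Ls_*$ converges in law to a variable $\nu_L$ with the generating function

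$$\left\langle\zeta^{\nu_L}\right\rangle=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\exp[-(1-\zeta)\Psi_L(z)]}{\mathrm{Ai}(z)^2}\,dz,\qquad0\le\zeta\le1. \tag{28}$$

This determines the law of the $k$th largest burst for every $k$. In particular, $s_{\max}/s_*$ converges to a variable $\Lambda$ with

$$\Pr(\Lambda\le L)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{dz}{\mathrm{Ai}(z)^2}\exp\Big[-\sum_{j\ge1}E_1\big(L(z+\lambda_j)\big)\Big]. \tag{29}$$

All moments converge too, so that

$$\langle s_{\max}\rangle\sim2^{1/3}\langle\Lambda\rangle\left[A(\gamma)\,\frac{N\Delta}{\varepsilon_0^c}\right]^{2/3}. \tag{30}$$

The constant $\langle\Lambda\rangle=\int_0^\infty\Pr(\Lambda>L)\,dL$ contains no parameter of the model.

*Reduction to Brownian motion.* On bounded intervals of $t$, the drift (23) converges to $-Km't$ and the variance rate of $M$ converges to $R_2$, with coefficients taken at $x_c$. The jumps tend to zero. By the martingale central limit theorem (Ref. [16], Theorem 7.1.4), $X_N$ converges on each interval $[-T,T]$ to

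$$\sqrt{R_2}\,B(t)-\tfrac12Km't^2, \tag{31}$$

where $B$ is two-sided Brownian motion. We may realize this convergence as uniform and almost sure.

We pass from paths to excursions in the manner of Ref. [11], counting records from the time $-T$ on. Almost surely, the local maxima of the limit path have distinct heights, $-T$ is not a local maximum, and $T$ is not a record. Every record is therefore a limit of strict records, at which the path exceeds all its earlier values. Uniform convergence places a record of $X_N$ near each strict record. Conversely, limits of records of $X_N$ are records of the limit path. The record sets thus converge in the Hausdorff distance, and the lengths of their gaps converge.

Equations (24) and (25) also hold for the process (31), with the same proofs. They show that restricting to $[-T,T]$ changes the gaps longer than a given length with a probability that vanishes as $T\to\infty$, uniformly in large $n$.

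By Eq. (10), a gap of length $\ell$ in this window contains $n^{2/3}[R_0\ell+o(1)]$ breakings. Measuring time in units of $[2R_2/(Km')^2]^{1/3}$ turns the process (31) into a multiple of

$$X(t)=\sqrt2\,B(t)-t^2.$$

One such time unit contains $s_*$ breakings. Hence $\nu_L$ is the number of completed excursions of $X$ below its running maximum that are longer than $L$. Its mean, found below, is continuous in $L$, so convergence holds at every $L$. Equation (26) and the estimates following it bound all moments of $s_{\max}/n^{2/3}$, so the moments converge.

*Excursions without drift.* For the moment let $X=\sqrt2B$, started at height 0. Let $X^*$ be its running maximum, $Y=X^*-X$, and $T_h$ the first passage time to the height $h$. For $\lambda\ge0$, Itô's formula shows that

$$\mathrm{Ai}(\lambda+Y)\exp\left[-\int(\lambda+Y)\,dt-X^*\,\frac{\mathrm{Ai}'(\lambda)}{\mathrm{Ai}(\lambda)}\right]$$

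is a bounded martingale up to $T_h$. The excursions of $Y$, indexed by the height at which they occur, form a Poisson process with intensity $dh\,d\mu$ [17]. Let $\ell$ and $\alpha$ be the length and area of an excursion. Stopping the martingale at $T_h$ gives

$$\int(1-\mathrm e^{-\lambda\ell-\alpha})\,d\mu=-\frac{\mathrm{Ai}'(\lambda)}{\mathrm{Ai}(\lambda)}, \tag{32}$$

which extends analytically to $\operatorname{Re}\lambda\ge0$. By the Hadamard product for $\mathrm{Ai}$, the derivative of the right-hand side is $\sum_j(\lambda+\lambda_j)^{-2}$. Thus $\ell$ has the density $\Theta(\ell)$ under the measure $\mathrm e^{-\alpha}d\mu$. These are the classical formulas for the excursion area [18].

We now give each excursion longer than $L$ the additional weight $\zeta$. This changes Eq. (32) into

$$\int\left(1-\zeta^{\mathbf 1(\ell>L)}\mathrm e^{-\lambda\ell-\alpha}\right)d\mu=-\frac{U'(\lambda)}{U(\lambda)},\qquad U(\lambda)=\mathrm{Ai}(\lambda)\,\mathrm e^{(1-\zeta)\Psi_L(\lambda)}. \tag{33}$$

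*Restoring the drift.* Start $X$ at time $t_0$ and height 0, with the drift $-2t$. As in Ref. [9], we use the Girsanov density at $T_h$, which is $\exp[-\int t\,dX-(T_h^3-t_0^3)/3]$. If the excursions before $T_h$ occur at the heights $h_i$, integration by parts gives

$$\int_{t_0}^{T_h}t\,dX=\int_0^hT_{h'}\,dh'+\int_{t_0}^{T_h}Y\,dt=ht_0+\sum_i[(h-h_i)\ell_i+\alpha_i].$$

Let $\nu(h)$ count those of the excursions that are longer than $L$. For $\operatorname{Re}z\ge0$, the exponential formula for Poisson processes and Eq. (33) yield

$$\left\langle\zeta^{\nu(h)}\,\mathrm e^{T_h^3/3-zT_h};\,T_h<\infty\right\rangle=\mathrm e^{t_0^3/3-(z+h)t_0}\,\frac{U(z+h)}{U(z)}. \tag{34}$$

For $\zeta=1$ this is Groeneboom's first passage formula [9]. We also use his function

$$\kappa(t)=\frac{\mathrm e^{t^3/3}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{\mathrm e^{-zt}}{\mathrm{Ai}(z)}\,dz.$$

Dividing Eq. (34) by $2\pi i\,\mathrm{Ai}(z)$ and integrating over $z$ and $h$, we obtain

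$$G_\zeta(t_0)\equiv\int_0^\infty\left\langle\zeta^{\nu(h)}\kappa(T_h);\,T_h<\infty\right\rangle dh=\frac{\mathrm e^{t_0^3/3}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{dz}{\mathrm{Ai}(z)U(z)}\int_z^\infty\mathrm e^{-t_0\lambda}U(\lambda)\,d\lambda. \tag{35}$$

All integrals converge absolutely. Indeed, the modulus of the variable averaged in Eq. (34) is bounded by its value at $\zeta=1$, $z=0$. On the imaginary axis, $\Psi_L$ is bounded and $|\mathrm{Ai}(z)|\asymp(1+|z|)^{-1/4}\exp(\sqrt2|z|^{3/2}/3)$.

Let $t_0\to-\infty$, and route the inner integral from $z$ to 0 and then along the real axis. After the $z$ integration, the first piece contributes $O(\mathrm e^{t_0^3/3})$. The second piece, multiplied by $\mathrm e^{t_0^3/3}$, tends to 1. This follows from the identity $\int_{-\infty}^\infty\mathrm e^{\tau\lambda}\mathrm{Ai}(\lambda)\,d\lambda=\mathrm e^{\tau^3/3}$ for $\tau>0$, in which any range of $\lambda$ bounded above is negligible as $\tau\to\infty$, and from $U/\mathrm{Ai}\to1$ as $\lambda\to\infty$. Hence $G_\zeta(-\infty)$ is the right-hand side of Eq. (28).

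*Identification of $G_\zeta$.* We first check that $G_1\equiv1$, an identity also contained in Ref. [10]. The Airy equation and two integrations by parts give

$$\frac1{\mathrm{Ai}(z)^2}\,\frac\partial{\partial t_0}\left[\mathrm e^{t_0^3/3}\int_z^\infty\mathrm e^{-t_0\lambda}\mathrm{Ai}(\lambda)\,d\lambda\right]=-\mathrm e^{t_0^3/3}\,\frac\partial{\partial z}\frac{\mathrm e^{-t_0z}}{\mathrm{Ai}(z)}.$$

The right-hand side integrates to zero, so $G_1$ is constant. Its value is $(2\pi i)^{-1}\int\mathrm{Ai}^{-2}dz=1$, because $\mathrm{Ai}^{-2}=\pi(\mathrm{Bi}/\mathrm{Ai})'$ and $\mathrm{Bi}/\mathrm{Ai}\to\pm i$ as $z\to\pm i\infty$.

The end of the $k$th excursion longer than $L$ is a stopping time at which $Y=0$. Apply the strong Markov property there and use $G_1\equiv1$. For the total number $\nu$ of such excursions, this gives

$$\Pr(\nu\ge k)=\int_0^\infty\left\langle\mathbf 1(\nu(h)\ge k)\,\kappa(T_h);\,T_h<\infty\right\rangle dh.$$

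Since $\zeta^\nu=1-(1-\zeta)\sum_{k\ge1}\zeta^{k-1}\mathbf 1(\nu\ge k)$, we conclude that $\langle\zeta^\nu\rangle=G_\zeta(t_0)$. By Eq. (25) for $X$, the probability that $\nu\ne\nu_L$ vanishes as $t_0\to-\infty$. This completes the proof of Eqs. (28)–(30).

*Tail of the distribution.* Equation (28) gives

$$\langle\nu_L\rangle=\int_L^\infty\Theta(\ell)J(\ell)\frac{d\ell}\ell,\qquad J(\ell)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\mathrm e^{-z\ell}}{\mathrm{Ai}(z)^2}\,dz.$$

With $\mathrm{Ai}(z)^{-2}\sim4\pi z^{1/2}\exp(4z^{3/2}/3)$, the saddle point at $z=\ell^2/4$ yields $J(\ell)\sim\sqrt\pi\,\ell^{3/2}\mathrm e^{-\ell^3/12}$. The second factorial moment of $\nu_L$ contains $J(\ell+\ell')$ with $\ell,\ell'>L$ and is negligible in comparison. Therefore

$$\Pr(\Lambda>L)\sim4\sqrt\pi\,L^{-3/2}\exp\left(-\frac{L^3}{12}-\lambda_1L\right),\qquad L\to\infty. \tag{36}$$

*Dependence on disorder.* In the small-deflection limit, the quantities in Eq. (18) are

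$$R_0=\frac{1-\rho^2}{2\gamma},\qquad m'=\frac{(1+\rho^4)(3-2\rho-\rho^4)}{1-\rho^4},\qquad\Sigma^2=\frac{4(1-\rho^2)(1-\rho^6)}{3(1-\rho^4)^2},$$

with $\rho$ given by Eq. (17). It follows that

$$\gamma A(\gamma)=\frac{(1-\rho^2)^{3/2}(1-\rho^6)^{1/2}}{\sqrt3\,(1+\rho^4)(3-2\rho-\rho^4)}. \tag{37}$$

For weak disorder $A\to2/9$, so that

$$\langle s_{\max}\rangle\sim2\langle\Lambda\rangle\left(\frac{N\Delta}{9\varepsilon_0^c}\right)^{2/3}. \tag{38}$$

For $1/2\le\gamma\le1$ the expression (37) stays between 0.18 and 0.21, and $s_*$ is nearly independent of the disorder. One formula thus gives both the power law and a plateau of the kind seen in Ref. [5].

## VII. Discussion

We have derived the burst statistics of the fiber bundle with a strain gradient at all disorder strengths. The gradient confines the damage before failure to about $N\Delta/\varepsilon_0^c$ fibers. As these fibers break, the branching ratio $m$ rises from 0 to 1 and crosses 1 with a nonzero slope, however narrow the threshold distribution is. The burst exponent therefore remains 5/2, and the disorder enters the asymptotic laws only through the effective size $nA(\gamma)$.

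Of the two burst laws proposed in Ref. [5], the $\Delta^{2/3}$ growth of the largest burst is exact, and Eqs. (29) and (30) add its size dependence, amplitude and distribution. The exponent 2 is an effective one. For $N=10^6$ and $\Delta/\varepsilon_0^c\le10^{-3}$ the cutoff scale $s_*$ is below 50, so the observable sizes lie mostly where the slope of Eq. (21) is close to 2. This is our interpretation of the simulations; we have not reanalyzed the data. It can be tested by increasing $N$ at fixed $\Delta$, which must restore the exponent 5/2.

The proofs assume the uniform thresholds of the original model and a fixed geometry obeying Eq. (5). They are not uniform as $a\to0$, where the homogeneous bundle and its crossover to the exponent 3/2 [4] reappear. The law of the largest burst excludes finitely many disorder values, all in the strong disorder regime of Ref. [5]. Since Eq. (28) is a property of the process (31) alone, we expect it to describe the largest precursor events in other mean-field systems that fail at a quadratic maximum.
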